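# Does the R-Symmetry Matter?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supergravity coupled to the rolling tachyon has no regular S-brane solution with the full Lorentzian R-symmetry, and it has been suggested that the singularity persists when this symmetry is relaxed. We show that it need not. We place the unstable D-branes on a thin shell supported by angular momentum. The interior is flat, the tachyon on each brane crosses its potential exactly as in flat space, and the fully backreacted space-time is causally geodesically complete. The construction covers four-dimensional Einstein-Maxwell theory with tachyon matter, and ten-dimensional S$p$-branes with $0\le p\le6$. For $p\le5$ it works at any value of $g_sN$, with arbitrarily small curvature away from the shell.

---

A space-like brane is a tachyon kink in time: an unstable D-brane forms and decays, sourcing RR flux as it does so [1]. The first supergravity solutions proposed for this process are singular [1, 2]. Buchel, Langfelder and Walcher [3] asked whether the open string tachyon, in its Dirac-Born-Infeld description [4], is the missing ingredient. They spread unstable D1-branes uniformly over the transverse space of the four-dimensional S0-brane and found that the tachyon generically turns the horizon into a curvature singularity. The smearing preserves the R-symmetry and was adopted for tractability. They expected it not to be essential.

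Later work supported this expectation. Buchel and Walcher [5] proved a singularity theorem for R-symmetric S$p$-branes with $p\le7$ in ten dimensions, and suggested that it should hold without symmetry; see also [6]. Regular S-branes with less symmetry have been found by analytic continuation [7, 8], but they contain no tachyon. To our knowledge, no complete solution of the coupled system with localized branes and a full tachyon kink has been given.

In this note we construct such solutions, both in the model of [3] and in that of [5]. We require the closed string fields to be trivial inside a shell of branes. The tachyon then decouples from them, and the shell obeys a single ordinary differential equation. The junction conditions supply data from which the exterior is integrated in the *radial* direction. The main work is to show that this integration never breaks down and gives a complete space-time.

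Several ingredients are borrowed. Shells of branes with flat interior are familiar from the enhançon [9], and shells of counter-rotating particles from [10]. For a dust cylinder in four dimensions, the equation of motion with flat interior and its equilibria were studied in [11]. Exteriors were built from data on a time-like boundary in [12]. Our estimates along light rays are in the tradition of [13].

## S-branes

An S$p$-brane in $D$ dimensions comes from unstable branes with $q=p+1$ spatial dimensions and $n=D-1-q$ transverse ones. The ansatz of [3, 5] is
$$ds^2=-dt^2+a_\parallel(t)^2dz_q^2+a_\perp(t)^2dH_n^2 ,$$
with symmetry $ISO(q)\times SO(n,1)$. An incoming solution contracts at the same rate everywhere, and focusing then makes the contraction rate diverge in finite time [5].

We keep only $ISO(q)\times SO(n)$, the breaking anticipated in [1]. The branes can then occupy a bounded part of each transverse slice, and they can carry angular momentum. Throughout, $q\ge1$ and $n\ge2$.

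## Adding the Tachyon

The action is
$$
\begin{aligned}
16\pi G\,S={}&\int\!\sqrt{-\hat g}\,\Big(\hat{\mathcal R}-\tfrac12(\partial\phi)^2-\frac{e^{a\phi}F^2}{2(q+1)!}\Big)\\
&+\Lambda\sum_{\rm branes}\int\Big[-V(T)e^{b\phi}\sqrt{-\det(\hat g_{\mu\nu}+e^{-c\phi}\partial_\mu T\partial_\nu T)}+f(T)\,dT\wedge C_{(q)}\Big],
\end{aligned}\tag{1}
$$
where $F=dC_{(q)}$ and the brane positions are dynamical. The model of [3] has $D=4$, $q=1$, $a=b=c=0$ and $\phi\equiv0$. That of [5] has $D=10$, $a=\frac{3-p}2$, $b=\frac{p-2}4$ and $c=\frac12$. We allow any $a,b,c$. We assume that $V>0$ and $f$ are smooth, and that they and their first derivatives decay exponentially as $|T|\to\infty$.

We take $N$ branes, treated as a continuum, each with tachyon energy $E>\max V$ and angular momentum $E\ell$. Define
$$\eta_0=\frac{\Lambda NE}{2(n-1)\omega},\qquad \epsilon=\frac{\eta_0}{\ell^{\,n-2}},\qquad \omega=\mathrm{vol}\,S^{n-1}.\tag{2}$$
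For $n\ge3$ the coupling $\eta_0$ is arbitrary. For $n=2$ we require $\eta_0<\eta_*$, where $\eta_*$ is computed below and is about $0.635$ in the model of [3]. We will show that **for all sufficiently large $\ell$, (1) has a solution with the following properties.**

- The branes lie on a shell with flat interior. The fields are continuous, are smooth up to the shell from either side, and obey the junction conditions.
- On every brane, $T$ runs from $-\infty$ to $+\infty$. The total RR flux emitted is $\Lambda N\int f\,dT$.
- Space-time is globally hyperbolic, with complete spatial slices and no trapped spheres. Every time-like or null geodesic is complete in both directions.
- For $n\ge3$, the curvature off the shell is $O(\epsilon/\ell)$. The geometry becomes flat at early and late times and along radial light rays.
- For $n=2$, the solution tends exponentially to a static tube at early and late times. The curvature off the shell is bounded in the future and past of any compact set.

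We first reduce along the branes, setting
$$\hat g=e^{-\frac{2q\psi}{n-1}}g+e^{2\psi}dz_q^2,\qquad C_{(q)}=\chi\,dz^1\wedge\dots\wedge dz^q .\tag{3}$$
This truncation is consistent. It keeps all fields invariant under Euclidean motions of $z$, with reflections accompanied by $C_{(q)}\to-C_{(q)}$. Per unit $z$-volume,
$$16\pi G\,S=\int\!\sqrt{-g}\,(\mathcal R-|\partial\Phi|^2)+\Lambda\sum\int ds\Big[-Ve^{w_1}\sqrt{1-e^{-2w_2}T_s^2}+fT_s\chi\Big].\tag{4}$$
Here $s$ is proper time in $g$, $T_s=dT/ds$, and
$$w_1=b\phi+\tfrac{q(n-2)}{n-1}\psi,\qquad w_2=\tfrac c2\phi-\tfrac{q}{n-1}\psi .$$
The scalars $\Phi=(\psi,\phi,\chi)$ take values in the complete homogeneous space
$$|d\Phi|^2=\tfrac{q(D-2)}{n-1}d\psi^2+\tfrac12d\phi^2+\tfrac12e^{a\phi-2q\psi}d\chi^2.\tag{5}$$
Norms, gradients and the covariant derivative $\mathcal D$ refer to (5).

Below, $C$ denotes positive constants and $\delta$ a positive decay rate. For $n\ge3$, the constants in estimates of the fields depend only on $D,a,b,c,V,f$. For $n=2$ they may depend on the solution.

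## Shell Region

Inside the shell, let $g$ be flat and $\Phi=0$. The shell has radius $R(\tau)$, where $\tau$ is its proper time, denoted by a dot in derivatives. The branes are distributed uniformly over the sphere and over directions of motion along it.

Since $\Phi=0$ on the shell, the tachyon equation is the flat-space one [4],
$$\frac{V(T)}{\sqrt{1-T_s^2}}=E .\tag{6}$$
For $E>\max V$, the velocity $T_s$ is bounded below by a positive constant, so $T$ is a full kink. For example, $V=1/\cosh(T/\sqrt2)$ gives $\sinh(T/\sqrt2)=\sqrt{1-E^{-2}}\,\sinh(s/\sqrt2)$.

Along the shell, each brane moves as a free particle of mass $E$. Its Lorentz factor $\Gamma$ and orbital speed $\beta$ are
$$\Gamma=\frac{d\tau}{ds}=\sqrt{1+\ell^2/R^2},\qquad \beta^2=1-\Gamma^{-2}.$$
Varying $\Phi$ changes its Lagrangian by $-E\langle\sigma,\delta\Phi\rangle$, where
$$\sigma(s)=\frac{V^2}{E^2}\,\mathrm{grad}\,w_1+T_s^2\,\mathrm{grad}\,w_2-\frac{fT_s}{E}\,\mathrm{grad}\,\chi.\tag{7}$$
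Both $\sigma$ and $d\sigma/ds$ are bounded, and $\sigma\to\sigma_\infty=\mathrm{grad}\,w_2$ exponentially as $s\to\pm\infty$.

The surface density $\rho$ and the pressure are given by
$$8\pi G\rho=\frac{(n-1)\eta}{R},\qquad p_{\rm shell}=\frac{\beta^2\rho}{n-1},\qquad \eta\equiv\frac{\eta_0\Gamma}{R^{n-2}} .$$
Israel's conditions [14] state that the extrinsic curvature jumps by $-8\pi G\big(S^a{}_b-\delta^a_b\,S/(n-1)\big)$, where $S^a{}_b$ is the surface stress tensor.

On the inner face, the normal derivative of the area radius $r$ is $X=\sqrt{1+\dot R^2}$, and the proper acceleration is $\alpha_-=\ddot R/X$. Let $Y$ and $\alpha_+$ be the same quantities on the outer face, and let $j$ be the normal derivative of $\Phi$ there. The junction conditions give
$$Y=X-\eta,\qquad \alpha_+=\frac{\ddot R}{X}+\frac{(n-2+\beta^2)\eta}{R},\qquad j=\frac{(n-1)\eta}{\Gamma^2R}\,\sigma .\tag{8}$$
In particular, the RR flux through the outer face is
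$$-\omega\int R^{n-1}j^\chi d\tau=\Lambda N\int f\,dT .$$
This is nonzero for the usual even coupling $f=V$. It vanishes for the odd $f$ used in [3], although the field strength does not.

Outside, we write
$$g=\Omega^2(-d\tau^2+dx^2)+r^2d\Omega_{n-1}^2,\qquad u=\tau-x,\quad v=\tau+x,\quad x\ge0,$$
with $\Omega=1$ on the shell $x=0$. Put
$$k=\frac{n-1}2,\qquad \mu=1-(\nabla r)^2=1+\frac{4r_ur_v}{\Omega^2}.$$
The field equations consist of three wave equations,
$$
\begin{aligned}
r_{uv}&=-\frac{(n-2)\mu\,\Omega^2}{4r},\\
(\ln\Omega^2)_{uv}&=\frac{(n-1)(n-2)\mu\,\Omega^2}{4r^2}-\langle\Phi_u,\Phi_v\rangle,\\
\mathcal D_u\Phi_v=\mathcal D_v\Phi_u&=-\frac kr\,(r_u\Phi_v+r_v\Phi_u),
\end{aligned}\tag{9}
$$
and two constraints,
$$\nabla_u\nabla_ur=-\frac{r|\Phi_u|^2}{n-1},\qquad \nabla_v\nabla_vr=-\frac{r|\Phi_v|^2}{n-1}.\tag{10}$$
The data at $x=0$ are
$$r=R,\quad r_x=Y,\quad \Omega=1,\quad (\ln\Omega)_x=\alpha_+,\quad \Phi=0,\quad \Phi_x=j .$$
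There $\mu=\eta(X+Y)$, and the constraints read
$$\dot Y=\alpha_+\dot R,\qquad \ddot R-\alpha_+Y=-\frac{(n-2)\mu}{2R}-\frac{R|j|^2}{2(n-1)} .$$
The first holds identically, because $\dot\eta=-(n-2+\beta^2)\eta\dot R/R$. The second becomes
$$\ddot R=\frac XR\Big[\beta^2(X-\eta)-\frac{n-2}{2}\,\eta-\frac{(n-1)\,\eta\,|\sigma(s)|^2}{2\Gamma^4}\Big].\tag{11}$$

It remains to check the radial equation of an individual brane. As usual for a thin shell, the force is averaged over the two faces, which gives
$$\Gamma^2\Big(\frac{\alpha_++\alpha_-}2-\beta^2\frac{X+Y}{2R}\Big)+\frac12\langle\sigma,j\rangle=0 .$$
Substituting (8) turns this into (11). So (6) and (11) solve all the equations on the shell. We need a solution of (11) that exists for all $\tau$ and has $Y>|\dot R|$.

*Three or more transverse dimensions.* Take $R(0)=\ell\ge1$ and $\dot R(0)=0$, with $\ell$ so large that $\epsilon$ is small. For $R\ge\ell$ we have $\eta\le\sqrt2\,\epsilon(\ell/R)^{n-2}$. From (11),
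$$\frac{d}{d\tau}\ln(X\Gamma)=-\frac{\eta\dot R}{XR}\Big[\beta^2+\frac{n-2}2+\frac{(n-1)|\sigma|^2}{2\Gamma^4}\Big].$$
Hence $\sqrt2\,e^{-C\epsilon}\le X\Gamma\le\sqrt2$ as long as $\dot R\ge0$.

For $\ell\le R\le2\ell$ we have $\beta^2\ge\frac15$, so $\ddot R\ge1/(C\ell)$. For $R\ge2\ell$ we have $\Gamma^2\le\frac54$, so $\dot R\ge\frac12$. The same holds with time reversed. The shell therefore comes in from infinity, bounces and escapes, with $R\ge(\ell+|\tau|)/C$. This yields
$$C^{-1}\le Y\pm\dot R\le C,\qquad 0<\mu\le C\epsilon,\qquad R|j|\le C\epsilon,\qquad \int_{-\infty}^\infty|j|\,d\tau\le C\epsilon .\tag{12}$$

*Two transverse dimensions.* Here we look for a shell that is static at both ends. Let
$$\zeta=\tfrac12|\sigma_\infty|^2=\frac{q}{2(q+1)}+\frac{c^2}4 .$$
At $\dot R=0$ and $\sigma=\sigma_\infty$, the bracket in (11) equals
$$\frac{\Gamma^4-\Gamma^2+\zeta}{\Gamma^3}\,\big(P(\Gamma)-\eta_0\big),\qquad P(\Gamma)=\frac{\Gamma(\Gamma^2-1)}{\Gamma^4-\Gamma^2+\zeta}.\tag{13}$$
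The function $P$ vanishes at $1$ and at $\infty$. Its derivative has the sign of $\zeta-\Gamma^2(\Gamma^2-1)^2/(3\Gamma^2-1)$, which is strictly decreasing. So $P$ has a single maximum, and this defines $\eta_*$. In the model of [3], $\zeta=\frac14$, the maximum lies at $\Gamma^2=(3+\sqrt{17})/4$, and $\eta_*\approx0.635$.

For $\eta_0<\eta_*$, let $\Gamma_0$ be the larger root of $P=\eta_0$ and let $R_0$ be the corresponding radius. At this equilibrium,
$$Y_0=\frac{\eta_0\zeta}{\Gamma_0(\Gamma_0^2-1)}>0 .$$
Since $P'(\Gamma_0)<0$ and $\Gamma$ decreases with $R$, the equilibrium is a saddle.

Use $\hat s=s/\ell$ as time, and put $y=\big((R-R_0)/\ell,\,\dot R\big)$. Then (11) takes the form
$$y'=My+\mathcal N(y)+\big(|\sigma(\ell\hat s)|^2-|\sigma_\infty|^2\big)\,\mathcal F(y).$$
Here $M,\mathcal N,\mathcal F$ are smooth and independent of $\ell$, $\mathcal N=O(|y|^2)$, and $M$ has real eigenvalues $\pm\lambda_0\ne0$.

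The operator $d/d\hat s-M$ has a Green function bounded by $Ce^{-\lambda_0|\hat s-\hat s'|}$. The forcing is $O(e^{-\delta\ell|\hat s|})$, so for large $\ell$ its convolution with the Green function is at most $(C/\ell)e^{-\lambda_0|\hat s|}$. The integral equation for $y$ is therefore a contraction on a ball of radius $O(1/\ell)$ in the norm $\sup e^{\lambda_0|\hat s|/2}|y|$. Its fixed point has $Y>|\dot R|$ for large $\ell$, and
$$R-R_0,\quad \dot R,\quad \ddot R,\quad Rj/Y-\kappa\ =\ O(e^{-\delta|\tau|}),\qquad \kappa\equiv\frac{\eta_0\,\sigma_\infty}{\Gamma_0Y_0}.\tag{14}$$

## Exterior Region

The system (9) is semilinear in $1+1$ dimensions, so it can be evolved in $x$. The solution at $(u,v)$ depends only on the data in $u\le\tau\le v$. Integration along null lines gives a smooth local solution. It extends over a characteristic triangle as long as $\Phi$, $r$, $1/r$, $\ln\Omega$ and their first derivatives stay bounded there.

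If $\mathcal C_{uu}$ and $\mathcal C_{vv}$ denote the violations of (10), the Bianchi identity gives $\partial_v(r^{n-1}\mathcal C_{uu})=\partial_u(r^{n-1}\mathcal C_{vv})=0$. The constraints therefore hold everywhere.

On the shell, $r_v=\frac12(Y+\dot R)>0$ and $r_u=-\frac12(Y-\dot R)<0$. We work where these signs persist, and will show that they always do. Parametrize both families of null lines by $r$, which increases away from the shell:
$$\partial_+=r_v^{-1}\partial_v,\qquad \partial_-=r_u^{-1}\partial_u,\qquad A_\pm=\partial_\pm\Phi .$$
On the shell, $A_\pm=j/(Y\pm\dot R)$. Equations (9) and (10) give
$$\mathcal D_\mp A_\pm=-\frac kr(A_++A_-)-hA_\pm,\qquad h\equiv\frac{(n-2)\mu}{(1-\mu)r},\tag{15}$$
$$\partial_\pm(r^{n-2}\mu)=\frac{(1-\mu)\,r^{n-1}|A_\pm|^2}{n-1},\qquad \partial_-\ln r_v=\partial_+\ln|r_u|=h.\tag{16}$$
The signs of $r_u$ and $r_v$ imply $\mu<1$. Then (16) implies $\mu>0$, and so $h\ge0$.

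The key estimate bounds the length of the curve traced by $\Phi$ along a light ray. The last equation in (9) gives, almost everywhere,
$$\partial_v|\Phi_u|\le\frac kr\big(|r_u||\Phi_v|-r_v|\Phi_u|\big),\qquad -\partial_u|\Phi_v|\le\frac kr\big(r_v|\Phi_u|-|r_u||\Phi_v|\big).$$
The right-hand sides cancel. We add the inequalities and integrate over the triangle with apex $(u,v)$, obtaining
$$\int|A_+|\,dr+\int|A_-|\,dr\le\int_u^v|j|\,d\tau .\tag{17}$$
Each integral on the left runs along its own null side of the triangle. Next, (15) and $h\ge0$ give, along a $\partial_\mp$ line,
$$r^k|A_\pm|\le R^k|A_\pm|_{\rm shell}+k\int r'^{\,k-1}|A_\mp|\,dr' .\tag{18}$$

*Three or more transverse dimensions.* Now $k\ge1$, so (12), (17) and (18) give
$$|\Phi|\le C\epsilon,\qquad r|A_\pm|\le C\epsilon .\tag{19}$$
Integrating (16) along a $\partial_\pm$ line, we find
$$\mu\le(R/r)^{n-2}\mu_{\rm shell}+C\epsilon\int(r'/r)^{n-2}|A_\pm|\,dr'\le C\epsilon .\tag{20}$$
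The first equation in (16) can also be written as
$$h=\frac{r|A_\pm|^2}{n-1}+\partial_\pm\ln(1-\mu).$$
Hence $\int h\,dr\le C\epsilon$ along every null line. By the second equation in (16), $r_v$ and $-r_u$ stay between positive constants, and so does $\Omega^2=-4r_ur_v/(1-\mu)$. In particular the signs persist.

Finally, (9) gives $|(\ln\Omega^2)_{uv}|\le C\epsilon/r^2$. This is integrable along null lines, so the first derivatives of $\ln\Omega$ are uniformly bounded. The solution therefore exists for all $x\ge0$.

*Two transverse dimensions.* Now $h=0$ and $r_{uv}=0$. Thus $r_v(v)$ and $r_u(u)$ keep their values from the shell, and the signs persist. Writing $1-\mu=e^{-2\gamma}$, we have
$$\Omega^2=-4r_ur_v\,e^{2\gamma},\qquad \partial_\pm\gamma=\tfrac12r|A_\pm|^2,\qquad \gamma>0.\tag{21}$$
On each finite triangle, (17) and (18) bound $\Phi$ and $A_\pm$. Then (21) bounds $\ln\Omega$ and its derivatives. The solution again exists for all $x\ge0$, and no smallness has been used.

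In both cases $r_u<0<r_v$ everywhere outside, so there are no trapped spheres.

## Asymptotic Region

The curvature involves $A'_\pm\equiv\mathcal D_\pm A_\pm$. Differentiating (15) and using $[\partial_-,\partial_+]=h(\partial_--\partial_+)$ gives
$$
\begin{aligned}
\mathcal D_\mp A'_\pm+\Big(\frac kr+2h\Big)A'_\pm={}&\frac k{r^2}(A_++A_-)-\frac kr\,\mathcal D_\pm A_\mp-(\partial_\pm h)A_\pm\\
&+h\,\mathcal D_\mp A_\pm+\mathrm{Riem}(A_\mp,A_\pm)A_\pm ,
\end{aligned}\tag{22}
$$
where Riem is the bounded curvature tensor of (5). The mixed derivatives on the right are given by (15). The value of $A'_\pm$ on the shell follows by differentiating $j/(Y\pm\dot R)$ in $\tau$.

Consider the orthonormal frame adapted to $\tau$ and $x$. The Riemann tensor of $\hat g$ in this frame is $e^{2q\psi/(n-1)}\Omega^{-2}$ times a combination, with bounded coefficients, of terms of the types $A'$, $A/r$, $A^2$, $rA^3$ and $(n-2)\mu/r^2$.

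*Three or more transverse dimensions.* By (19) and (20), the right side of (22) is at most $C\epsilon/r^3$. On the shell, $|A'_\pm|\le C\epsilon/\ell$. Integrating as in (18) gives $|A'_\pm|\le C\epsilon/\ell$ everywhere. The curvature is thus $O(\epsilon/\ell)$.

The bounds (19) and (20) at $(u,v)$ use only the data in $[u,v]$. Hence $\Phi$, $rA_\pm$ and $\mu$ tend to zero uniformly as $u\to+\infty$ or $v\to-\infty$.

Along an outgoing ray, $\Phi$ converges by (17). The limit does not depend on $u$, because $|\Phi_u|\le C/r$, so it is zero. Also $\mu\to0$, by dominated convergence in (20). Incoming rays are treated in the same way.

*Two transverse dimensions.* We compare with the static solution $A_\pm=\kappa/r$. Take components in the orthonormal frame of (5) along $(\psi,\phi,\chi)$. In this frame,
$$\mathcal D_\mp A_\pm=\partial_\mp A_\pm+A^\chi_\mp\,JA_\pm ,$$
where $J$ is a constant antisymmetric matrix. Since $\kappa^\chi=0$, the differences $B_\pm=A_\pm-\kappa/r$ obey
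$$\partial_\mp B_\pm+\frac{B_\pm}{2r}+B_\mp^\chi JB_\pm=-\frac{B_\mp}{2r}-\frac{B^\chi_\mp J\kappa}{r}.$$
The nonlinear term only rotates $B_\pm$. So $\xi_\pm=r^{1/2}|B_\pm|$ satisfy the *linear* inequalities
$$\partial_\mp\xi_\pm\le\big(\tfrac12+|J\kappa|\big)\,\frac{\xi_\mp}{r}.\tag{23}$$
By (14), $\xi_\pm\le Ce^{-\delta|\tau|}$ on the shell.

Fix a triangle, and let $\mathcal M(r)$ be the maximum of $e^{\delta u}\xi_-$ over its points of radius at most $r$. On the $\partial_-$ line from the shell to $(u,v)$, we have $u'-u\ge(r-r')/C$. Therefore
$$e^{\delta u}\xi_+\le Ce^{-(r-R)/C}+C\mathcal M(r)\int_R^re^{-(r-r')/C}\,\frac{dr'}{r'}\le\frac{C(1+\mathcal M(r))}{r}.$$
Inserting this into (23) along a $\partial_+$ line gives
$$\mathcal M(r)\le C+C\int^r\mathcal M(r')\,\frac{dr'}{r'^2}.$$
By Gronwall's lemma, $\mathcal M$ is bounded independently of the triangle. Thus
$$|A_+-\kappa/r|\le Ce^{-\delta u}r^{-3/2},\qquad |A_--\kappa/r|\le Ce^{-\delta u}r^{-1/2}.\tag{24}$$

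In any region $u\ge u_0$, integration along outgoing rays now yields, up to errors $O(e^{-\delta u})$,
$$(\psi,\phi)=\kappa\ln\frac r{R_0},\qquad \gamma=-\ln Y_0+\frac{|\kappa|^2}2\ln\frac r{R_0}.\tag{25}$$
In the model of [3] this is the Levi-Civita metric, with $g_{zz}=(r/R_0)^{-4(\Gamma_0^2-1)}$.

Since $\kappa$ is a positive multiple of $\mathrm{grad}\,w_2$, we have $\kappa^\psi<0$. So $e^{-2q\psi}\Omega^2$ is bounded below in this region. By (24), the right side of (22) is $O(r^{-2})$, which gives $|A'_\pm|\le Cr^{-1/2}$. The curvature is therefore $O(r^{-1/2})$ for $u\ge u_0$. The time-reversed statements hold for $v\le v_0$.

## Geodesics

We extend $\tau$ inside the shell as a function of the Minkowski time $t$, with $dt=X\,d\tau$. Causal curves outside satisfy $|dx|\le d\tau$, so the level sets of $\tau$ are Cauchy surfaces.

These slices are complete. For $n\ge3$ this follows from the bounds on $\Omega$ and $\psi$. For $n=2$, (5) gives $q|\partial_\pm\psi|\le|A_\pm|$, and then (21) gives $\partial_\pm(\gamma-q\psi)\ge-1/(2r)$. The radial line element is therefore at least $dr/(C\sqrt r)$.

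Now consider a future-directed causal geodesic of $\hat g$, with affine parameter $\lambda$, mass $m\ge0$, angular momentum $L$, and momentum $p_z$ along the branes. Constants may now depend on the geodesic. It crosses the shell with continuous tangent. If it grazes the shell or runs along it, only the normal force is ambiguous. Our argument holds for any value of that force between its one-sided limits.

Define the energy $H=-\hat g\big(K,\tfrac{d}{d\lambda}\big)$, where
$$K=\partial_\tau\ \ \text{outside},\qquad K=X\partial_t+\frac{\dot R}{R}\,r\partial_r\ \ \text{inside}.$$
The field $K$ is continuous, tangent to the shell, smooth at the origin and uniformly time-like inside. So $H$ is continuous, and inside
$$\Big|\frac{d\ln H}{d\tau}\Big|\le C\big(|\ddot R|+|\dot R|/R\big),\qquad d\lambda\ge\frac{d\tau}{CH}.\tag{26}$$
Outside and on the shell, $H^2=p_x^2+W$, where
$$W=\Omega^2\Big[\frac{L^2}{r^2}+e^{-\frac{2q\psi}{n-1}}\big(m^2+e^{-2\psi}p_z^2\big)\Big].$$
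Hamilton's equations give
$$\frac{dH^2}{d\tau}=\partial_\tau W,\qquad \Big(\frac{dx}{d\tau}\Big)^2=1-\frac W{H^2},\qquad d\lambda=e^{-\frac{2q\psi}{n-1}}\,\Omega^2\,\frac{d\tau}H .\tag{27}$$

On a finite $\tau$-interval, $x$ and $H$ stay bounded, so the geodesic continues to $\tau=\infty$. It stays in a region $u\ge u_0$ whenever it is outside, and so $d\lambda\ge d\tau/(CH)$ throughout. We must show that $\lambda\to\infty$.

*Three or more transverse dimensions.* Here $W$ has an upper bound $W_*>0$, and $|\partial_\tau W|\le C$. By (26) and (27), $\ln(1+H^2)$ has bounded $\tau$-derivative.

Suppose that $H^2\le2W_*$ at arbitrarily late times. Each such time is followed by a unit interval of $\tau$ on which $H$ is bounded and $\lambda$ grows by a fixed amount. So $\lambda\to\infty$.

Otherwise, eventually $(dx/d\tau)^2>\frac12$ whenever the geodesic is outside or on the shell. It then cannot turn around outside, and once outgoing it remains outgoing. If it ends up inside, it is a straight line and is complete. If it ends up outside, then $H^2\le C\tau$ at late times, and $\lambda$ grows at least like $\sqrt\tau$.

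*Two transverse dimensions.* Write
$$\partial_\tau=r_v(\partial_+-\partial_-)+(r_u+r_v)\,\partial_- .$$
By (14) and $v\ge u$, both $r_u+r_v$ and $\partial_\tau\ln(-r_ur_v)$ are $O(e^{-\delta u})$. By (21) and (24), in the region $u\ge u_0$, the operator $\partial_+-\partial_-$ gives $O(e^{-\delta u})$ on each of $r,\psi,\gamma$, while $\partial_-$ gives $O(1)$. Hence
$$|\partial_\tau W|\le Ce^{-\delta u}\,W .$$
Moreover,
$$\frac W{H^2}=\frac{du}{d\tau}\frac{dv}{d\tau}\le2\frac{du}{d\tau}.$$
It follows that $|d\ln H|\le Ce^{-\delta u}du$ outside. Inside, (14) and (26) give $|d\ln H|\le Ce^{-\delta\tau}d\tau$. Both bounds are integrable, so $H$ is bounded and $\lambda\to\infty$.

Past completeness follows by reversing time. This establishes all the properties listed after (2).

## Discussion and Final Comments

The singularities of [3, 5] are not forced by tachyon matter or by its energy conditions. With the same action and the same homogeneous kink on each brane, breaking $SO(n,1)$ to $SO(n)$ allows complete solutions. The precise forms of $V$ and $f$ play no role. In ten dimensions with $p\le5$, increasing $g_sN$ only requires a larger shell, and the bulk curvature can be made small in string units.

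The result has several limitations.

- The branes are a thin source. The metric is Lipschitz across the shell, and the curvature has the delta function prescribed by (8), with bounded surface density. We have not constructed a thick shell.
- The incoming radiation is tuned to keep the interior flat, and we make no claim of stability. For $n=2$ the asymptotic tube is an unstable equilibrium, which is highly relativistic when $\eta_0$ is small.
- We do not claim that the total energy is finite. For $n=2$ the late-time exterior is of Levi-Civita type rather than conical, and we have not determined the fall-off at spatial infinity.
- The case $n=1$, in which there is no angular momentum to use, is not covered.

It would be interesting to drop the tuning by evolving a shell forward in time from finite-energy data. One could then find out how compact a cloud of unstable branes must be before its decay produces a horizon.

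## References

[1] M. Gutperle and A. Strominger, "Spacelike branes," hep-th/0202210.

[2] C. M. Chen, D. V. Gal'tsov and M. Gutperle, hep-th/0204071; M. Kruczenski, R. C. Myers and A. W. Peet, hep-th/0204144.

[3] A. Buchel, P. Langfelder and J. Walcher, "Does the tachyon matter?," Annals Phys. **302** (2002) 78, hep-th/0207235.

[4] A. Sen, "Rolling tachyon," hep-th/0203211; "Tachyon matter," hep-th/0203265; "Field theory of tachyon matter," hep-th/0204143.

[5] A. Buchel and J. Walcher, "Comments on supergravity description of S-branes," hep-th/0305055.

[6] F. Leblond and A. W. Peet, "SD-brane gravity fields and rolling tachyons," hep-th/0303035; "A note on the singularity theorem for supergravity SD-branes," hep-th/0305059.

[7] G. Jones, A. Maloney and A. Strominger, "Non-singular solutions for S-branes," hep-th/0403050.

[8] J. E. Wang, "Twisting S-branes," hep-th/0403094; G. Tasinato, I. Zavala, C. P. Burgess and F. Quevedo, "Regular S-brane backgrounds," hep-th/0403156.

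[9] C. V. Johnson, R. C. Myers, A. W. Peet and S. F. Ross, "The enhançon and the consistency of excision," hep-th/0105077.

[10] A. B. Evans, Gen. Rel. Grav. **8** (1977) 155; T. A. Apostolatos and K. S. Thorne, Phys. Rev. D **46** (1992) 2435.

[11] V. H. Hamity, M. A. Cécere and D. E. Barraco, arXiv:0709.1933; R. J. Gleiser and M. A. Ramirez, arXiv:1106.3122.

[12] P. Tod and F. C. Mena, "Matching of spatially homogeneous non-stationary space-times to vacuum in cylindrical symmetry," gr-qc/0405102.

[13] V. Moncrief, Annals Phys. **132** (1981) 87; D. Christodoulou, Commun. Pure Appl. Math. **46** (1993) 1131.

[14] W. Israel, Nuovo Cim. B **44** (1966) 1.
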